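\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\p}{\mathcal{P}}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title{A Short Proof of the Ellis--Keller--Lifshitz Theorem on the Forbidden Intersection Problem of Erd\H{o}s and S\'os}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of sets is \emph{$t$-intersecting} if every two of its members share at least $t$ points, and \emph{$(t-1)$-avoiding} if no two share exactly $t-1$ points. Erd\H{o}s and S\'os asked how large a $(t-1)$-avoiding family of $k$-subsets of an $n$-set can be. Ellis, Keller and Lifshitz proved that when $t$ is fixed, $n$ is large and $\zeta n<k<(1/2-\zeta)n$, the largest such families are exactly the largest $t$-intersecting ones.

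We give a short, elementary proof of their theorem, including the case of equality. The main new ingredient is a double count, which shows that a $(t-1)$-avoiding family becomes $t$-intersecting once $O(\frac1n\binom nk)$ of its members are deleted. It takes the place of both the regularity lemma and Friedgut's junta theorem in the original proof. A second double count replaces three separate perturbation arguments. It also yields the sharp stability version of the Complete Intersection Theorem, and extends it to $(t-1)$-avoiding families.
\end{abstract}

\section{Introduction}

Throughout, $[n]$ stands for $\{1,\ldots,n\}$, $\p([n])$ for its power set, and $\binom{[n]}{k}$ for the collection of its $k$-subsets. A family $\F$ is \emph{$t$-intersecting} if every two of its members, equal or not, share at least $t$ points. It is \emph{$(t-1)$-avoiding} if no two of its members share exactly $t-1$ points. A \emph{Frankl family}, in $\binom{[n]}{k}$ or in $\p([n])$, is a family of the form
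\begin{equation}\label{eq:frankl}
\J=\{A:\ |A\cap J|\ge t+r\},\qquad\text{where } r\ge0,\ J\subset[n],\ |J|=t+2r.
\end{equation}
Frankl families are $t$-intersecting, and $t$-intersecting families are $(t-1)$-avoiding.

Let $f(n,k,t)$ be the largest size of a $t$-intersecting subfamily of $\binom{[n]}{k}$. Erd\H{o}s, Ko and Rado~\cite{EKR} proved that the Frankl family with $r=0$ attains this maximum once $n$ is large in terms of $k$ and $t$. The general case was settled by the Complete Intersection Theorem~\cite{AK}, which we state in the range that concerns us.

\begin{theorem}[Ahlswede--Khachatrian, 1997]\label{thm:ak}
If $t\le k<n/2$, then every $t$-intersecting subfamily of $\binom{[n]}{k}$ of size $f(n,k,t)$ is a Frankl family.
\end{theorem}

The \emph{forbidden intersection problem} of Erd\H{o}s and S\'os (see~\cite{Erdos}) is the corresponding question for $(t-1)$-avoiding families. Frankl and F\"uredi~\cite{FF} showed that the answer is $\binom{n-t}{k-t}$ when $k\ge2t$ and $n\ge n_0(k,t)$. Keller and Lifshitz~\cite{KL} obtained the same answer for $C(t)\le k\le n/C(t)$. The range in which Frankl families with $r>0$ become extremal was reached by Ellis, Keller and Lifshitz~\cite{EKL}.

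\begin{theorem}[Ellis--Keller--Lifshitz]\label{thm:main}
Fix $t\in\mathbb N$ and $\zeta>0$. Suppose that $n\ge n_0(t,\zeta)$ and $\zeta n<k<(\frac12-\zeta)n$. Then every $(t-1)$-avoiding family $\F\subset\binom{[n]}{k}$ has $|\F|\le f(n,k,t)$, with equality only if $\F$ is a Frankl family.
\end{theorem}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}. We quote just two theorems, both of which are also quoted in~\cite{EKL}: the Complete Intersection Theorem (in its biased form) and the Kruskal--Katona theorem. A few further lines give the following stability result.

\begin{theorem}\label{thm:stability}
Fix $t\in\mathbb N$ and $\zeta>0$. There is a constant $C=C(t,\zeta)$ with the following property. Suppose that $n\ge n_0(t,\zeta)$, $\zeta n<k<(\frac12-\zeta)n$ and $0\le d\le k$. If $\F\subset\binom{[n]}{k}$ is $(t-1)$-avoiding and $|\F|>f(n,k,t)-\frac1C\binom{n-d}{k}$, then $|\F\setminus\J|<\binom{n-d}{k-d}$ for some Frankl family $\J$ with $r\le\lceil t/\zeta\rceil$.
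\end{theorem}

For $t$-intersecting $\F$, this is the sharp stability theorem of~\cite{EKL}. (That theorem also allows $n<n_0$, with $r\le C$. This case follows from Theorem~\ref{thm:ak}, since for $C\ge2^{n_0}$ the hypothesis forces $|\F|=f(n,k,t)$.)

Our main new tool is the following `deletion lemma'.

\begin{theorem}\label{thm:deletion}
Let $2t\le k\le n$. Every $(t-1)$-avoiding family $\F\subset\binom{[n]}{k}$ has a $t$-intersecting subfamily $\G$ with
\[
|\F\setminus\G|\le\frac{t^3}{k}\Big(\frac{2n}{k}\Big)^{t-1}\binom nk .
\]
\end{theorem}

After a review of earlier work and an outline of the argument, we collect the standard facts we need in Section~\ref{sec:prior}. Section~\ref{sec:stability} treats stability for the biased measure, and Section~\ref{sec:deletion} the deletion lemma. Theorems~\ref{thm:main} and~\ref{thm:stability} are deduced in Section~\ref{sec:main}. Section~\ref{sec:conc} lists what the method leaves open.

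\subsection{Earlier approaches to stability and to forbidden intersections}

Stability for intersecting families goes back to Hilton and Milner~\cite{HM}. For $t$-intersecting families with $k/n$ bounded below $1/(t+1)$, it was established by Friedgut~\cite{Friedgut08} with spectral methods, and sharpened in~\cite{EKL19} with isoperimetric ones. The extension to all $k<(\frac12-\zeta)n$ in~\cite{EKL} combines isoperimetry with shifting.

To pass from avoiding families to intersecting ones, Ellis, Keller and Lifshitz prove a regularity lemma, with tower-type bounds, by an entropy increment. They then show that two dense quasirandom families realise every small intersection size. That step uses the Margulis--Russo lemma and Friedgut's junta theorem~\cite{Friedgut98}, and hence hypercontractivity.

Other methods are available where the extremal family has $r=0$. The spread approximations of Kupavskii and Zakharov~\cite{KZ} apply when $k$ is much smaller than $n$, and allow $t$ to grow. For $t=2$ and $3k-3\le n\le k^2-k+1$, Linz~\cite{Linz} derived the upper bound from Wilson's matrix. We know of no proof other than that of~\cite{EKL} which covers the whole range of Theorem~\ref{thm:main}.

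\subsection{A sketch of the proof}

We keep the overall plan of~\cite{EKL}: approximate $\F$ by a $t$-intersecting family, show that this family is close to a Frankl family, and rule out small perturbations of the latter.

\begin{itemize}
\item \textbf{Deletion.} Suppose that $A,B\in\F$ share fewer than $t-1$ points. Add points of $B$ to $A$ until the resulting set $U$ meets $B$ in exactly $t-1$ points. Then almost no $k$-subset of $U$ lies in $\F$. Such sets $U$ make up a constant proportion of the supersets of $A$ of that size, and so there can be few such $A$. This proves Theorem~\ref{thm:deletion}, and removes the need for regularity and Fourier analysis. Measuring the density of a family inside larger sets is a known device (see~\cite{FR} and \cite[Section~1.2]{EKL}), but we have not seen this count elsewhere.

\item \textbf{Bootstrapping.} Perturbations of a Frankl family $\J$ are analysed three times in~\cite{EKL}: for the biased measure, for uniform $t$-intersecting families, and for avoiding families. The last two analyses apply results of Kruskal--Katona type to cross-intersecting slices of $\F$. We distil this idea into one inequality (Lemma~\ref{lem:local}) that serves all three purposes: only $O(|\J\setminus\F|)$ sets are disjoint from a member of $\F\setminus\J$.

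\item \textbf{Stability.} Here we shorten the argument of~\cite{EKL}. The idea of making small changes at a coordinate of low influence, and controlling them by bootstrapping, is theirs. The change itself comes from the generating set method of~\cite{AK}, as adapted by Filmus~\cite{Filmus}. We eliminate the coordinate in a single small step, so that stability becomes a plain induction on the size of the ground set.
\end{itemize}

\section{Prior results and techniques}\label{sec:prior}

\subsection{Notation}

From now on $t$ and $\zeta$ are fixed. We assume that $\zeta<1/4$, since otherwise Theorems~\ref{thm:main} and~\ref{thm:stability} are vacuous. All constants, all asymptotic notation and the meaning of `$n$ is large' depend on $t$ and $\zeta$ alone. Put
\[
I=\big[\zeta,\tfrac{1-\zeta}{2}\big],\qquad R=\lceil t/\zeta\rceil .
\]
A \emph{Frankl junta} is a Frankl family with $r\le R$.

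The uniform probability measure on $\binom{[n]}{k}$ is denoted by $\mu$. The biased measure $\mu_p$ on $\p([m])$ gives the set $A$ weight $p^{|A|}(1-p)^{m-|A|}$. The family of all supersets of members of $\F$ is denoted by $\F^\uparrow$; it is $t$-intersecting if $\F$ is.

\subsection{The biased Complete Intersection Theorem}

A Frankl family in $\p([m])$ has $\mu_p$-measure $w_r(p):=\Pr[\Bin(t+2r,p)\ge t+r]$.

\begin{theorem}[Biased Ahlswede--Khachatrian theorem; see Filmus~\cite{Filmus}]\label{thm:biased}
Let $m\ge t$ and $0<p<1/2$. Every $t$-intersecting family $\h\subset\p([m])$ has $\mu_p(\h)\le\max_{r:\,t+2r\le m}w_r(p)$, with equality only if $\h$ is a Frankl family.
\end{theorem}

Comparing the Frankl families with $J=[t+2r]$ and $J=[t+2r+2]$ gives
\[
w_r(p)-w_{r+1}(p)=\binom{t+2r}{t+r}p^{t+r}(1-p)^{r+1}\Big(1-\frac{t+2r+1}{r+1}\,p\Big),
\]
which is positive for $p\in I$ and $r\ge R$. So, writing $w(p)=\max_{r\le R}w_r(p)$, every $t$-intersecting $\h\subset\p([m])$ other than a Frankl junta satisfies
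\begin{equation}\label{eq:gap}
\mu_p(\h)<w(p)\qquad\text{for all }p\in I.
\end{equation}

\subsection{Shifting}\label{sec:shifting}

Let $j<m$. For a set $A$ with $m\in A$ and $j\notin A$, put $A'=(A\setminus\{m\})\cup\{j\}$. The \emph{shift from $m$ to $j$}~\cite{EKR} replaces each such member $A$ of a family by $A'$, unless $A'$ is a member already. It preserves $\mu_p$, and keeps every member that omits $m$.

It also preserves the $t$-intersecting property. Indeed, an intersection can shrink only if one set $A$ is moved while the other set $B$ is not, with $m\in B$ and $j\notin B$. In that case $B'$ belongs to the original family, so $|A'\cap B|=|A\cap B'|\ge t$.

\subsection{The Kruskal--Katona theorem}

We use Lov\'asz's form \cite[Problem~13.31]{Lovasz} of the Kruskal--Katona theorem~\cite{Kruskal,Katona}: if $k\le\ell\le x$ with $x$ real, then the members of a family of at least $\binom x\ell$ sets of size $\ell$ contain at least $\binom xk$ sets of size $k$ between them.

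For $\B\subset\binom{[n]}{k}$ with $k\le n/2$, let $N(\B)$ be the family of $k$-subsets of $[n]$ that are disjoint from at least one member of $\B$. Applying the theorem to the complements of the members of $\B$, we get
\begin{equation}\label{eq:kk}
|\B|\ge\binom{x}{n-k}\quad\Longrightarrow\quad|N(\B)|\ge\binom xk\qquad(x\ge n-k).
\end{equation}
This implies the following inequality of Bollob\'as and Thomason~\cite{BT}:
\begin{equation}\label{eq:bt}
\mu(\B)\le\mu(N(\B))^{(n-k)/k}.
\end{equation}
To see this for $\B\neq\emptyset$, write $|\B|=\binom{x}{n-k}$ with $n-k\le x\le n$. The numbers $q_i=\frac{x-i}{n-i}$, for $0\le i<n-k$, are positive and non-increasing. Hence $\mu(\B)=q_0\cdots q_{n-k-1}\le(q_0\cdots q_{k-1})^{(n-k)/k}$, and $q_0\cdots q_{k-1}\le\mu(N(\B))$ by~\eqref{eq:kk}.

\section{Proof of stability for the biased Ahlswede--Khachatrian theorem}\label{sec:stability}

\subsection{A bootstrapping lemma}

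We first show that members of $\F$ outside a Frankl junta exclude many sets inside it.

\begin{lemma}\label{lem:local}
There is a constant $K$ such that, if $n$ is large, $k/n\in I$, $\F\subset\binom{[n]}{k}$ is $(t-1)$-avoiding and $\J\subset\binom{[n]}{k}$ is a Frankl junta, then
\[
|N(\F\setminus\J)|\le K\,|\J\setminus\F|.
\]
\end{lemma}

\begin{proof}
Let $J$ and $r$ be as in~\eqref{eq:frankl}, so that $|J|=O(1)$. For each $D\in N(\F\setminus\J)$, fix a set $B\in\F\setminus\J$ disjoint from $D$. As $B\notin\J$, we have $|J\setminus B|\ge r+1$. Choose a $(t-1)$-set $T\subset B$ containing as many points of $J$ as possible, and put
\[
W=D\cup(J\setminus B)\cup T .
\]
Then $W\cap B=T$. Also $|W\cap J|\ge t+r$: either $T\supset B\cap J$, and then $W\supset J$, or $T\subset J$, and then $|W\cap J|\ge(r+1)+(t-1)$. Now remove from $W$ any $u:=|W|-k$ points of $D\setminus J$. The resulting $k$-set $A$ lies in $\J$ and meets $B$ in exactly $t-1$ points, so $A\in\J\setminus\F$.

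The numbers $u$ and $s:=|T\setminus J|$ are $O(1)$, and do not depend on the choice of $T$. Put $e(D)=s+u$. Outside $J$, the set $A$ is obtained from $D$ by adding $s$ arbitrary points of $B\setminus J$ and removing $u$ arbitrary points of $D\setminus J$. Thus at least $\binom{k-|J|}{s}\binom{k-|J|}{u}=\Omega(n^{e(D)})$ sets $A\in\J\setminus\F$ satisfy $|(A\triangle D)\setminus J|=e(D)$.

Conversely, for given $A$ and $e$, at most $2^{|J|}n^e$ sets $D$ satisfy $|(A\triangle D)\setminus J|=e$. Counting pairs $(D,A)$, we see that $O(|\J\setminus\F|)$ sets $D$ have $e(D)=e$. It remains to sum over the $O(1)$ possible values of $e$.
\end{proof}

\begin{lemma}[Bootstrapping]\label{lem:boot}
There is a constant $\epsilon>0$ with the following property. Suppose that either
\begin{enumerate}
\item[(a)] $\nu=\mu$, and $n,k,\F,\J$ are as in Lemma~\ref{lem:local}; or
\item[(b)] $\nu=\mu_p$ with $p\in I$, $\F\subset\p([m])$ is $t$-intersecting, and $\J\subset\p([m])$ is a Frankl junta, where $m$ is arbitrary.
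\end{enumerate}
If $\nu(\F\setminus\J)\le\epsilon$, and $\nu(\F)\ge\nu(\J)-\delta$ for some $\delta\in[0,\epsilon]$, then $\nu(\F\setminus\J)\le\delta$ and $\nu(\J\setminus\F)\le2\delta$.
\end{lemma}

\begin{proof}
Put $x=\nu(\F\setminus\J)$ and $y=\nu(\J\setminus\F)$. In case (a) we have $(n-k)/k\ge1+\zeta$, so \eqref{eq:bt} and Lemma~\ref{lem:local} give
\begin{equation}\label{eq:power}
x\le(Ky)^{1+\zeta}.
\end{equation}
In case (b), apply this to the family $\{A\in\binom{[n]}{k}:A\cap[m]\in\F\}$ and the analogous extension of $\J$, and let $n\to\infty$ with $k/n\in I$ tending to $p$. The distribution of $A\cap[m]$ under $\mu$ tends to $\mu_p$, so~\eqref{eq:power} holds in case (b) too.

Choose $\epsilon$ with $K^{1+\zeta}(2\epsilon)^\zeta\le1/2$. The hypotheses give $y\le x+\delta\le2\epsilon$, so \eqref{eq:power} yields $x\le y/2\le(x+\delta)/2$. Hence $x\le\delta$ and $y\le2\delta$.
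\end{proof}

\subsection{Eliminating a coordinate}

We say that a family \emph{ignores} the coordinate $i$ if it is closed under $A\mapsto A\triangle\{i\}$.

\begin{lemma}\label{lem:eliminate}
Let $p\in I$ and $m\ge t/\zeta$, and let $\h\subset\p([m])$ be $t$-intersecting. Then there is a $t$-intersecting family $\h'\subset\p([m])$ that ignores some coordinate and satisfies
\[
\mu_p(\h')\ge\mu_p(\h),\qquad\mu_p(\h\setminus\h')\le m^{-1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $\h=\h^\uparrow$. Put $\pi_i=\mu_p(\{A\in\h:A\setminus\{i\}\notin\h\})$, and let $X\sim\mu_p$. Pairing each set $A$ with $A\triangle\{i\}$ shows that $\mathbb E[1_{X\in\h}(1_{i\in X}-p)]=(1-p)\pi_i$. Therefore
\[
(1-p)\sum_{i=1}^m\pi_i\le\mathbb E\big||X|-pm\big|\le\sqrt{mp(1-p)}\le(1-p)\sqrt m,
\]
and after relabelling we have $\pi_m\le m^{-1/2}$.

Apply shifts from $m$ to the other coordinates for as long as one of them changes the family. Each change reduces the number of members containing $m$, so the process ends, with a $t$-intersecting family $\s$. Define two subfamilies of $\p([m-1])$ by
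\[
\s_0=\s\cap\p([m-1]),\qquad\D=\{A\subset[m-1]:\ A\notin\s,\ A\cup\{m\}\in\s\}.
\]
Taking their measures in $\p([m-1])$, we have
\begin{equation}\label{eq:split}
\mu_p(\h)=\mu_p(\s)\le\mu_p(\s_0)+p\,\mu_p(\D).
\end{equation}

We claim that $\D$ has a $t$-intersecting subfamily $\E$ with $\mu_p(\E)\ge p\,\mu_p(\D)$. Suppose that $A,B\in\D$, possibly equal, have $|A\cap B|<t$. Since $\s$ is $t$-intersecting, $|A\cap B|=t-1$. If some $j\in[m-1]$ lay outside $A\cup B$, then $A\cup\{j\}$ and $B\cup\{m\}$ would be members of $\s$ with only $t-1$ common points. Thus
\begin{equation}\label{eq:conflict}
A\cup B=[m-1]\quad\text{and}\quad|A|+|B|=2a,\qquad\text{where }a=\tfrac{m+t-2}{2}.
\end{equation}
Split $\D$ into $\D_<$, $\D_=$ and $\D_>$, according as the size of a set is less than, equal to or greater than $a$. Each member of $\D_=$ omits a proportion $\frac{m-t}{2(m-1)}\ge\frac{1-\zeta}{2}\ge p$ of the points of $[m-1]$. By averaging, for some $j\in[m-1]$ the members of $\D_=$ that omit $j$ have total measure at least $p\,\mu_p(\D_=)$. Let $\E$ consist of these sets together with whichever of $\D_<$ and $\D_>$ has the larger measure. No two members of $\E$ satisfy~\eqref{eq:conflict}, and $\mu_p(\E)\ge p\,\mu_p(\D)$ because $p<1/2$. This proves the claim.

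If $A\in\s_0$ and $B\in\D$, then $|A\cap B|=|A\cap(B\cup\{m\})|\ge t$. Hence
\[
\h'=\{A\subset[m]:\ A\setminus\{m\}\in\s_0\cup\E\}
\]
is $t$-intersecting. It ignores $m$, and $\mu_p(\h')=\mu_p(\s_0)+\mu_p(\E)\ge\mu_p(\h)$ by~\eqref{eq:split}. Finally, the shifts keep every member of $\h$ that omits $m$. So $\h'$ contains every $A$ with $A\setminus\{m\}\in\h$, and $\mu_p(\h\setminus\h')\le\pi_m$.
\end{proof}

\subsection{The induction}

\begin{proposition}\label{prop:biased}
Let $\epsilon$ be as in Lemma~\ref{lem:boot}. There is a constant $\delta_0\in(0,\epsilon/2]$ such that, for all $p\in I$ and all $m$, every $t$-intersecting $\h\subset\p([m])$ with $\mu_p(\h)\ge w(p)-\delta_0$ satisfies $\mu_p(\h\setminus\J)\le\delta_0$ for some Frankl junta $\J\subset\p([m])$.
\end{proposition}

\begin{proof}
Fix an integer $M\ge t/\zeta$ with $M^{-1/2}\le\epsilon/2$. There are finitely many $t$-intersecting families $\h\subset\p([m])$ with $m\le M$. For each one that is not a Frankl junta, the continuous function $p\mapsto w(p)-\mu_p(\h)$ has a positive minimum on $I$, by~\eqref{eq:gap}. Choose $\delta_0\in(0,\epsilon/2]$ smaller than all these minima. The proposition then holds for $m\le M$, with $\J=\h$.

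For $m>M$ we use induction. The family $\h'$ of Lemma~\ref{lem:eliminate} may be regarded as a $t$-intersecting family on $m-1$ points, of measure at least $w(p)-\delta_0$. So $\mu_p(\h'\setminus\J)\le\delta_0$ for some Frankl junta $\J$, and therefore
\[
\mu_p(\h\setminus\J)\le m^{-1/2}+\delta_0\le\epsilon .
\]
As $\mu_p(\h)\ge w(p)-\delta_0\ge\mu_p(\J)-\delta_0$, Lemma~\ref{lem:boot}(b) improves this to $\mu_p(\h\setminus\J)\le\delta_0$.
\end{proof}

\section{Proof of the deletion lemma}\label{sec:deletion}

\begin{proof}[Proof of Theorem~\ref{thm:deletion}]
For $1\le s\le t-1$, let
\[
\X_s=\{A\in\F:\ |A\cap B|=t-1-s\text{ for some }B\in\F\}.
\]
As $\F$ is $(t-1)$-avoiding, the family $\G=\F\setminus\bigcup_s\X_s$ is $t$-intersecting. We bound each $|\X_s|$ separately. Call a $(k+s)$-set \emph{sparse} if the proportion of its $k$-subsets that lie in $\F$ is at most $t^2/k$.

Let $A\in\X_s$, and take $B\in\F$ with $|A\cap B|=t-1-s$. Let $U$ be obtained by adding to $A$ any $s$ of the $k-t+1+s$ points of $B\setminus A$, so that $|U\cap B|=t-1$. A $k$-subset of $U$ that contains $U\cap B$ meets $B$ in exactly $t-1$ points, and so does not lie in $\F$. A uniformly random $k$-subset of $U$ fails to contain $U\cap B$ with probability at most $(t-1)\frac{s}{k+s}\le\frac{t^2}{k}$. Hence $U$ is sparse.

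Counting the pairs $A\subset U$ with $A\in\X_s$ and $U$ sparse, we obtain
\[
|\X_s|\binom{k-t+1+s}{s}\le\frac{t^2}{k}\binom{k+s}{k}\binom{n}{k+s}=\frac{t^2}{k}\binom{n-k}{s}\binom nk .
\]
Since $k\ge2t$, we have $\binom{n-k}{s}\big/\binom{k-t+1+s}{s}\le(2n/k)^s\le(2n/k)^{t-1}$. Summing over $s$ gives the theorem.
\end{proof}

\section{Proof of the forbidden intersection theorem}\label{sec:main}

Both remaining theorems follow from the next proposition. Its proof moves between $\mu$ and $\mu_p$ in the customary way (compare~\cite{DS,Friedgut08}), which we phrase as a coupling.

\begin{proposition}\label{prop:uniform}
Let $n$ be large, let $\zeta n<k<(\frac12-\zeta)n$, and let $0\le\delta\le\delta_0/2$. If $\F\subset\binom{[n]}{k}$ is $(t-1)$-avoiding and $|\F|\ge f(n,k,t)-\delta\binom nk$, then some Frankl junta $\J\subset\binom{[n]}{k}$ has $\mu(\F\setminus\J)\le\delta$ and $\mu(\J\setminus\F)\le2\delta$.
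\end{proposition}

\begin{proof}
By Theorem~\ref{thm:deletion}, there is a $t$-intersecting $\G\subset\F$ with $\mu(\F\setminus\G)=O(1/n)$. Put $p=k/n+n^{-1/3}$, which lies in $I$ for large $n$.

Order $[n]$ uniformly at random, and independently let $L\sim\Bin(n,p)$. Let $A$ consist of the first $k$ points and $X$ of the first $L$ points, so that $A\sim\mu$ and $X\sim\mu_p$. By Chebyshev's inequality, $\Pr[A\not\subset X]=\Pr[L<k]=o(1)$. Moreover, for each set $J$ of size at most $t+2R$,
\[
\Pr[A\cap J\ne X\cap J]\le|J|\cdot\mathbb E|L-k|/n=o(1).
\]
It follows that for each Frankl junta $\tilde\J\subset\p([n])$, with $\J=\tilde\J\cap\binom{[n]}{k}$, we have
\begin{align}
\mu_p(\G^\uparrow)&\ge\mu(\G)-o(1),\label{eq:c1}\\
\mu_p(\tilde\J)&\le\mu(\J)+o(1),\label{eq:c2}\\
\mu(\G\setminus\J)&\le\mu_p(\G^\uparrow\setminus\tilde\J)+o(1).\label{eq:c3}
\end{align}

Every such $\J$ is $t$-intersecting, so $|\J|\le f(n,k,t)$ and $\mu(\F)\ge\mu(\J)-\delta$. Together with~\eqref{eq:c1} and~\eqref{eq:c2}, this gives
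\[
\mu_p(\G^\uparrow)\ge\mu(\F)-o(1)\ge w(p)-\delta-o(1)\ge w(p)-\delta_0 .
\]
By Proposition~\ref{prop:biased}, we can choose $\tilde\J$ with $\mu_p(\G^\uparrow\setminus\tilde\J)\le\delta_0$. Then~\eqref{eq:c3} gives $\mu(\F\setminus\J)\le\delta_0+o(1)\le\epsilon$, and Lemma~\ref{lem:boot}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $|\F|\ge f(n,k,t)$. Proposition~\ref{prop:uniform} with $\delta=0$ shows that $\F$ is a Frankl family. In particular $\F$ is $t$-intersecting, so $|\F|=f(n,k,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Take $C=\max\{2K,2/\delta_0\}$, and put $\delta=(f(n,k,t)-|\F|)/\binom nk$. Then $\delta\ge0$ by Theorem~\ref{thm:main}, and $\delta<1/C\le\delta_0/2$ by hypothesis. Let $\J$ be given by Proposition~\ref{prop:uniform}. By Lemma~\ref{lem:local},
\[
|N(\F\setminus\J)|\le K|\J\setminus\F|\le2K\big(f(n,k,t)-|\F|\big)<\binom{n-d}{k}.
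\]
Now~\eqref{eq:kk}, with $x=n-d$, gives $|\F\setminus\J|<\binom{n-d}{n-k}=\binom{n-d}{k-d}$.
\end{proof}

\section{Conclusion and open problems}\label{sec:conc}

Theorem~\ref{thm:deletion} does not need $k/n$ to stay away from $1/2$. Since $f(n,k,t)\ge\binom{n-t}{k-t}$, it shows that for large $n$ and all $k\ge\zeta n$, a $(t-1)$-avoiding subfamily of $\binom{[n]}{k}$ has at most $(1+O(1/n))f(n,k,t)$ members. Our method does not give the exact answer when $k/n\to1/2$, a case left open in~\cite{EKL}. There the parameter $r$ of the extremal family need not be bounded, and the exponent in~\eqref{eq:bt} tends to $1$.

The constant $\delta_0$ in Proposition~\ref{prop:biased} comes from a minimum over finitely many families, and it is the only constant in the proof that is not explicit. A good lower bound for it would give an explicit value of $n_0(t,\zeta)$.

\begin{thebibliography}{99}

\bibitem{AK} R.~Ahlswede and L.~H.~Khachatrian, The complete intersection theorem for systems of finite sets, \emph{European J. Combin.} 18 (1997), 125--136.

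\bibitem{BT} B.~Bollob\'as and A.~Thomason, Threshold functions, \emph{Combinatorica} 7 (1987), 35--38.

\bibitem{DS} I.~Dinur and S.~Safra, On the hardness of approximating minimum vertex cover, \emph{Ann. of Math.} 162 (2005), 439--485.

\bibitem{EKL19} D.~Ellis, N.~Keller and N.~Lifshitz, Stability versions of Erd\H{o}s--Ko--Rado type theorems via isoperimetry, \emph{J. Eur. Math. Soc.} 21 (2019), 3857--3902.

\bibitem{EKL} D.~Ellis, N.~Keller and N.~Lifshitz, Stability for the complete intersection theorem, and the forbidden intersection problem of Erd\H{o}s and S\'os, \emph{J. Eur. Math. Soc.} 26 (2024), 1611--1654; arXiv:1604.06135.

\bibitem{Erdos} P.~Erd\H{o}s, Problems and results in graph theory and combinatorial analysis, in \emph{Proc. Fifth British Combinatorial Conference (Aberdeen, 1975)}, Congr. Numer. 15 (1976), 169--192.

\bibitem{EKR} P.~Erd\H{o}s, C.~Ko and R.~Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford (2)} 12 (1961), 313--320.

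\bibitem{Filmus} Y.~Filmus, The weighted complete intersection theorem, \emph{J. Combin. Theory Ser. A} 151 (2017), 84--101; see also Section~2 of arXiv:1610.00756.

\bibitem{FF} P.~Frankl and Z.~F\"uredi, Forbidding just one intersection, \emph{J. Combin. Theory Ser. A} 39 (1985), 160--176.

\bibitem{Friedgut98} E.~Friedgut, Boolean functions with low average sensitivity depend on few coordinates, \emph{Combinatorica} 18 (1998), 27--35.

\bibitem{Friedgut08} E.~Friedgut, On the measure of intersecting families, uniqueness and stability, \emph{Combinatorica} 28 (2008), 503--528.

\bibitem{FR} E.~Friedgut and O.~Regev, Kneser graphs are like Swiss cheese, \emph{Discrete Analysis} 2018:2.

\bibitem{HM} A.~J.~W.~Hilton and E.~C.~Milner, Some intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford (2)} 18 (1967), 369--384.

\bibitem{Katona} G.~O.~H.~Katona, A theorem of finite sets, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 187--207.

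\bibitem{KL} N.~Keller and N.~Lifshitz, The junta method for hypergraphs and the Erd\H{o}s--Chv\'atal simplex conjecture, \emph{Adv. Math.} 392 (2021), 107991.

\bibitem{Kruskal} J.~B.~Kruskal, The number of simplices in a complex, in \emph{Mathematical Optimization Techniques}, Univ. of California Press, 1963, 251--278.

\bibitem{KZ} A.~Kupavskii and D.~Zakharov, Spread approximations for forbidden intersections problems, \emph{Adv. Math.} 445 (2024), 109653.

\bibitem{Linz} W.~Linz, Set systems containing no singleton intersection and the Delsarte number, arXiv:2604.00418 (2026).

\bibitem{Lovasz} L.~Lov\'asz, \emph{Combinatorial Problems and Exercises}, North-Holland, 1979.

\end{thebibliography}

\end{document}
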